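\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,a4wide,microtype}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Cst}{\textup{C}^*}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Locmult}{\mathcal M_{\mathrm{loc}}}
\newcommand*{\Ideals}{\mathbb I}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\ess}{\mathrm{ess}}
\newcommand*{\red}{\mathrm r}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
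\newcommand*{\cl}[1]{\overline{#1}}
\newcommand*{\gen}[1]{\langle #1\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Ideals and pure infiniteness: a short proof]{A short proof of the
ideal structure and pure infiniteness theorem for inverse semigroup
crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kwa\'sniewski and Meyer on
ideals and pure infiniteness of the essential crossed product by an
essentially exact, residually aperiodic inverse semigroup action.  One
estimate shows that the coefficient algebra fills the crossed product and
determines its ideals.  Injective envelopes and pseudo-expectations are
not needed.  The argument includes short proofs that topologically free
actions are aperiodic and that strong pure infiniteness may be tested on a
filling subalgebra.
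\end{abstract}

\maketitle

\section{Introduction}

Crossed products are a major source of purely infinite \(\Cst\)-algebras,
and criteria for their pure infiniteness usually come with a description
of their ideals (see, for instance, \cite{LS,RS,KSz}).  For discrete
groups, the basic method is due to Kishimoto~\cite{Kis} and
Olesen--Pedersen~\cite{OP}: if the action is sufficiently outer, then a
positive element of the crossed product can be compressed almost into the
coefficient algebra.  Kwa\'sniewski and Meyer~\cite{KM} developed this
into a general theorem about actions of inverse semigroups by Hilbert
bimodules.  It covers Fell bundles over groups and over \'etale groupoids
that need not be Hausdorff.  The purpose of this article is to give a short
proof of their theorem.  The terms in it are recalled in Sections
\ref{sec:inclusions}--\ref{sec:main}.

\begin{maintheorem}[Kwa\'sniewski--Meyer \cite{KM}]
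\label{thm:main}
Let \(\E=(\E_t)_{t\in S}\) be an action of a unital inverse
semigroup~\(S\) on a \(\Cst\)-algebra~\(A\) by Hilbert bimodules, and let
\(B\defeq A\rtimes_\ess S\).  Suppose that~\(\E\) is essentially exact and
residually aperiodic.  \textup{(}The first condition holds if~\(\E\) is
closed and exact, and the second if \(\widehat A\rtimes S\) is residually
topologically free.\textup{)}  Then:
\begin{enumerate}
\item \label{main1}%
  \(A^+\) fills~\(B\), and~\(B\) is strongly purely infinite if and only
  if all pairs in~\(A^+\) have the matrix diagonalisation property
  in~\(B\).
\item \label{main2}%
  The map \(J\mapsto J\cap A\) is an isomorphism from the ideal lattice
  of~\(B\) onto the lattice \(\Ideals^\E(A)\) of invariant ideals.  If the
  primitive ideal space~\(\check A\) is second countable, then~\(\check B\)
  is homeomorphic to the quasi-orbit space \(\check A/{\sim}\).
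\item \label{main3}%
  Let \(\F\subseteq A^+\) residually support~\(A\) and consist of
  residually \(\E\)-infinite elements.  If \(\Ideals^\E(A)\) is finite or
  is separated by the projections in~\(\F\), then~\(B\) is purely infinite
  and has the ideal property.
\end{enumerate}
\end{maintheorem}

The proof in~\cite{KM} is the end of a long chain.  It uses the theorem
that an aperiodic inclusion has a unique pseudo-expectation into the
injective envelope~\cite{KMpseudo}.  It shows first that~\(A\) supports
the quotients of~\(B\) by induced ideals, then that all ideals are induced,
and finally that~\(A^+\) fills~\(B\).  The quasi-orbit space comes from the
theory of symmetric inclusions in~\cite{KMstone}.  The criterion for strong
pure infiniteness is quoted from Kirchberg and Sierakowski~\cite{KS}, and
statement~\ref{main3} rests on the proof of
\cite[Proposition~5.4]{KMaper}.  That topologically free actions are
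aperiodic is quoted from~\cite{KMpseudo}, where it is proved by excising
pure states.

We use none of these results.  Our argument is organised around the set
\[
  A_b\defeq\{a\in A^+ : a\precsim b \text{ in } B\},\qquad b\in B^+,
\]
where~\(\precsim\) is the Cuntz preorder.  There are three main
simplifications.  First, we show directly that no ideal of~\(B\)
contains~\(A_b\) unless it contains~\(b\).  This gives the filling property
and the ideal lattice together.  We need neither uniqueness nor
faithfulness of any expectation.  Secondly, we observe that~\(A_b\) is
closed under addition when pairs in~\(A^+\) can be diagonalised.  So~\(b\)
may be replaced by a single element of~\(A_b\), and strong pure
infiniteness follows from a computation with \(2\times2\)-matrices.  The
tuples of arbitrary length and the norm bounds in~\cite{KS}, which treats
more general filling families, are not needed.  Thirdly, for a
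topologically free action and~\(x\) in a fibre, a cut-down of
\(c^2-cx^*c^2xc\) for a suitable~\(c\) verifies Kishimoto's condition.
This replaces excision.

Several ingredients are not new, and we prove them in the form that we
need.  Lemma~\ref{lem:compress} is the compression argument of
\cite{Kis,OP}, as used in \cite[Lemma~3.2]{RS} and adapted to local
multipliers in \cite[Section~5]{KMess}; see also the pinching property
in~\cite{KMirr}.  Cutting down by an approximate unit to lift from a
quotient is taken from \cite[Section~2.4]{KM}.  Exploiting disjoint
irreducible representations is an idea of Archbold and
Spielberg~\cite{AS}.  The two lemmas on projections go back to
\cite{BC,KR,PR}, and the Baire category argument for quasi-orbits is
classical (compare \cite{Green,KMstone}).  We quote without proof only the
construction of the objects in Theorem~\ref{thm:main}, textbook
representation theory, and the facts about Cuntz comparison in
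Section~\ref{sec:Cuntz}.  The further results of~\cite{KM}, such as
converses and functoriality, are not treated here.

Section~\ref{sec:inclusions} contains the two pure infiniteness criteria,
for a general filling subalgebra.  Section~\ref{sec:actions} recalls
inverse semigroup actions, their crossed products and exactness.  In
Section~\ref{sec:main} we study aperiodicity and prove
Theorem~\ref{thm:main}.

\section{Filling subalgebras and pure infiniteness criteria}
\label{sec:inclusions}

\subsection{Cuntz comparison}
\label{sec:Cuntz}

Let~\(B\) be a \(\Cst\)-algebra.  Ideals are closed and two-sided,
and~\(\gen b\) is the ideal generated by~\(b\).  For positive matrices
\(a,b\) over~\(B\), we write \(a\precsim b\) if~\(a\) is a limit of elements
\(x^*bx\) with rectangular matrices~\(x\) over~\(B\), and \(a\approx b\) if
\(a\precsim b\precsim a\).  We use the elementary rules from
\cite[Section~2]{KR} freely: \(a\precsim b\) if \(a\le b\) or
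\(a\in\cl{bBb}\); \(x^*x\approx xx^*\); and \(a+b\precsim a\oplus b\), with
equivalence if \(ab=0\).

A nonzero \(a\in B^+\) is \emph{infinite} if \(a\oplus b\precsim a\) for
some nonzero \(b\in B^+\), and \emph{properly infinite} if
\(a\oplus a\precsim a\).  The algebra~\(B\) is \emph{purely infinite} if and
only if all its nonzero positive elements are properly infinite
\cite[Theorem~4.16]{KR}.  We need three standard facts.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item \label{C1}%
  If \(a,b\ge0\) and \(\norm{a-b}<\varepsilon\), then
  \((a-\varepsilon)_+=r^*br\) for some~\(r\) \cite[Lemma~2.2]{KR2}.  Hence
  if \(a\precsim b\), then every cut-down \((a-\varepsilon)_+\) with
  \(\varepsilon>0\) has the form \(x^*bx\).
\item \label{C2}%
  If~\(a\) is properly infinite, then \(b\precsim a\) for all
  \(b\in\gen a^+\) \cite[Proposition~3.5]{KR}.
\item \label{C3}%
  A nonzero \(a\in B^+\) is properly infinite if its image in~\(B/J\) is
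  infinite for every ideal~\(J\) with \(a\notin J\)
  \cite[Proposition~3.14]{KR}.
\end{enumerate}

\subsection{Filling subalgebras and strong pure infiniteness}

Let \(A\subseteq B\) be a \(\Cst\)-subalgebra and define~\(A_b\) as in the
introduction.

\begin{definition}[\cite{KS}]
The set~\(A^+\) \emph{fills}~\(B\) if, for each hereditary subalgebra
\(D\subseteq B\) and each ideal~\(J\) with \(D\not\subseteq J\), there is
\(z\in B\) with \(zz^*\in D\) and \(z^*z\in A^+\setminus J\).
\end{definition}

\begin{lemma}
\label{lem:fill}
The set~\(A^+\) fills~\(B\) if and only if \(A_b\not\subseteq J\) for all
ideals~\(J\) of~\(B\) and all \(b\in B^+\setminus J\).  In this
case,~\(A_b\) generates the ideal~\(\gen b\), and
\(J_1\cap A\subseteq J_2\cap A\) implies \(J_1\subseteq J_2\) for ideals
\(J_1,J_2\) of~\(B\).
\end{lemma}

\begin{proof}
If~\(A^+\) fills~\(B\), take \(D=\cl{bBb}\) to get
\(z^*z\in A_b\setminus J\).  Conversely, given \(D\not\subseteq J\), choose
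\(b\in D^+\setminus J\), \(a\in A_b\setminus J\) and \(\varepsilon>0\) with
\((a-\varepsilon)_+\notin J\).  Write \((a-\varepsilon)_+=x^*bx\) and put
\(z\defeq b^{1/2}x\).  The last two claims follow because
\(A_b\subseteq\gen b\).
\end{proof}

\begin{definition}[\cite{KR2}]
A pair \(b_1,b_2\in B^+\) has the \emph{matrix diagonalisation property}
in~\(B\) if, for every \(m\in\Mat_2(B)^+\) with diagonal entries
\(b_1,b_2\) and every \(\varepsilon>0\), there is a diagonal matrix
\(s\in\Mat_2(B)\) with \(\norm{s^*ms-b_1\oplus b_2}<\varepsilon\).  If all
pairs in~\(B^+\) have this property,~\(B\) is \emph{strongly purely
infinite}.
\end{definition}

\begin{proposition}[compare {\cite[Theorem~1.1]{KS}}]
\label{prop:spi}
Let~\(A^+\) fill~\(B\).  Then~\(B\) is strongly purely infinite if and only
if all pairs in~\(A^+\) have the matrix diagonalisation property in~\(B\).
\end{proposition}

\begin{proof}
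Necessity holds by definition.  Assume that all pairs in~\(A^+\) have the
property, and let \(b\in B^+\).  We claim that
\begin{equation}
\label{eq:add}
  a_1\oplus a_2\precsim b\qquad\text{for all }a_1,a_2\in A_b.
\end{equation}
Write \((a_i-\varepsilon)_+=x_i^*bx_i\).  The positive matrix
\(m\defeq(x_i^*bx_j)_{i,j}\) satisfies \(m\precsim b\), and its diagonal
entries lie in~\(A^+\).  So
\((a_1-\varepsilon)_+\oplus(a_2-\varepsilon)_+\precsim m\precsim b\).
Letting \(\varepsilon\to0\) proves~\eqref{eq:add}.

By~\eqref{eq:add}, the set~\(A_b\) is closed under addition.  Taking
\(a_1=a_2=b\in A^+\) in~\eqref{eq:add} shows that all nonzero elements
of~\(A^+\) are properly infinite in~\(B\).  Now fix \(\varepsilon>0\).  The
ideals~\(\gen a\) for \(a\in A_b\) are directed, and their union is dense
in~\(\gen b\) by Lemma~\ref{lem:fill}.  So one of them contains a positive
element at distance less than~\(\varepsilon\) from~\(b\).  By~\ref{C2},
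there are \(a\in A_b\) and \(y\in B\) with \(\norm{y^*ay-b}<\varepsilon\).
Replacing~\(a\) by a small cut-down, we may assume \(a=x^*bx\) with
\(x\in B\).

Let \(m\in\Mat_2(B)^+\) have diagonal entries \(b_1,b_2\).  Choose
\(a_i,x_i,y_i\) for~\(b_i\) as above and put \(x\defeq x_1\oplus x_2\),
\(y\defeq y_1\oplus y_2\).  The diagonal entries of~\(x^*mx\) are
\(a_1,a_2\in A^+\).  Hence there are diagonal matrices~\(s\) for which
\(s^*x^*mxs\) is arbitrarily close to \(a_1\oplus a_2\).  For a
suitable~\(s\), the diagonal matrix~\(xsy\) satisfies
\(\norm{(xsy)^*m(xsy)-b_1\oplus b_2}<\varepsilon\).
\end{proof}

\subsection{Pure infiniteness and the ideal property}

\begin{definition}[see \cite{KM}]
A set \(\F\subseteq A^+\) \emph{residually supports}~\(A\) if, for each
ideal~\(I\) of~\(A\) and each nonzero \(a\in(A/I)^+\), there is \(f\in\F\)
with \(0\ne f+I\precsim a\).  A set~\(P\) \emph{separates} a family of
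ideals if distinct members have distinct intersections with~\(P\).  A
\(\Cst\)-algebra has the \emph{ideal property} if its projections separate
its ideals.
\end{definition}

The next lemma is implicit in \cite[Proposition~4.7]{KR}.  The one after it
uses the scaling elements of Blackadar and Cuntz~\cite{BC} as in
\cite[Proposition~2.7]{PR}.

\begin{lemma}
\label{lem:absorb}
If \(b\in B^+\) and \(p\precsim b\) for a properly infinite
projection~\(p\), then~\(b\) is infinite.
\end{lemma}

\begin{proof}
By~\ref{C1}, \(p=x^*bx\) for some~\(x\).  Replacing~\(p\) by the equivalent
projection \(b^{1/2}xx^*b^{1/2}\), we may assume \(p\in\cl{bBb}\).  Then
\(c\defeq(1-p)b(1-p)\in\cl{bBb}\) and \(b\le2(pbp+c)\).  So
\(b\oplus p\precsim p\oplus c\oplus p\precsim p\oplus c\approx p+c\precsim
b\).
\end{proof}

\begin{lemma}
\label{lem:scale}
Let \(f\in B^+\) and \(\delta>0\) satisfy
\(f\oplus f\precsim(f-\delta)_+\).  Then \(f\approx p\) for a projection
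\(p\in B\).
\end{lemma}

\begin{proof}
Put \(e\defeq\min(2f/\delta,2)\) and \(g\defeq(e-1)_+\).  Then
\(e\approx f\), and~\(g\) is a positive contraction that acts as a unit on
\((f-\delta)_+\).  By~\ref{C1}, \(g\oplus g=r^*(f-\delta)_+r\) for a
row~\(r\).  The entries of the row \((x,y)\defeq(f-\delta)_+^{1/2}r\)
satisfy
\[
  x^*x=y^*y=g,\qquad x^*y=0,\qquad gx=x,\qquad gy=y.
\]
Hence \(v\defeq x+(1-g)^{1/2}\) is an isometry in the unitisation, and
\(v^*y=0\).  The projection \(p\defeq1-vv^*\) lies in
\(\Cst(x)\subseteq\cl{fBf}\) and satisfies \(py=y\).  Therefore
\(p\precsim f\precsim(f-\delta)_+\precsim g=y^*py\precsim p\).
\end{proof}

\begin{proposition}[compare {\cite[Proposition~5.4]{KMaper}}]
\label{prop:pi}
Let~\(A^+\) fill~\(B\).  Let \(\F\subseteq A^+\) residually support~\(A\),
and let its nonzero elements be properly infinite in~\(B\).  If the ideals
of~\(B\) are finite in number or are separated by the projections
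in~\(\F\), then~\(B\) is purely infinite and has the ideal property.
\end{proposition}

\begin{proof}
Let~\(Q\) be a quotient of~\(B\) and let~\(\F_Q\) be the set of nonzero
images of elements of~\(\F\) in~\(Q\).  These are properly infinite.  Let
\(b\in Q^+\) be nonzero.  Lemma~\ref{lem:fill} gives a nonzero
\(a\precsim b\) in the image of~\(A\), and so there is \(f\in\F_Q\) with
\(f\precsim a\precsim b\).  We shall find a properly infinite projection
\(p\precsim b\).  Then~\(B\) is purely infinite by Lemma~\ref{lem:absorb}
and~\ref{C3}.

If the projections in~\(\F\) separate the ideals of~\(B\), then~\(\gen f\)
contains a projection \(p\in\F_Q\), and \(p\precsim f\precsim b\)
by~\ref{C2}.  The ideal property is part of the assumption in this case.

Now let~\(B\) have finitely many ideals.  Among all \(f\in\F_Q\) with
\(f\precsim b\), choose one with~\(\gen f\) minimal.  Let
\(0<\delta<\norm f\).  By the first paragraph, there is \(f'\in\F_Q\) with
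\(f'\precsim(f-\delta)_+\).  Minimality gives \(\gen{f'}=\gen f\).  So
\(f\oplus f\precsim f\precsim f'\precsim(f-\delta)_+\) by~\ref{C2}, and
Lemma~\ref{lem:scale} gives the required projection \(p\approx f\).

It remains to check the ideal property in this case.  Let \(b\in B^+\) be
nonzero.  The ideals \(\gen{(b-\delta)_+}\) increase to~\(\gen b\) as
\(\delta\to0\), so one of them equals~\(\gen b\).  Since~\(B\) is purely
infinite,~\ref{C2} gives \(b\oplus b\precsim(b-\delta)_+\) for
this~\(\delta\).  By Lemma~\ref{lem:scale}, the ideal~\(\gen b\) is
generated by a projection.  So every ideal is generated by its projections.
\end{proof}

\section{Inverse semigroup actions, crossed products and exactness}
\label{sec:actions}

We recall the constructions in Theorem~\ref{thm:main}; see
\cite{BM,BEM,KMess} for details.  Products of subspaces are closed linear
spans.

\subsection{Actions and crossed products}

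An \emph{action}~\(\E\) of a unital inverse semigroup~\(S\) on~\(A\)
consists of Hilbert \(A\)-bimodules~\(\E_t\) with \(\E_1=A\) and of
associative isomorphisms \(\E_t\otimes_A\E_u\cong\E_{tu}\), which are the
module actions if \(t=1\) or \(u=1\).  The full crossed product
\(A\rtimes S\) contains the~\(\E_t\) as closed subspaces with
\(\E_t\E_u=\E_{tu}\) and \(\E_t^*=\E_{t^*}\).  Their inner products become
\(x^*y\) and~\(xy^*\), and \(\sum_t\E_t\) is a dense \(^*\)-subalgebra.  Put
\[
  s(\E_t)\defeq\E_t^*\E_t,\qquad
  I_t\defeq\cl{\sum\nolimits_{v\le t,1}s(\E_v)},\qquad
  X_t\defeq\E_tI_t^\perp,
\]
where~\(I_t^\perp\) is the annihilator of the ideal~\(I_t\) in~\(A\).  Then
\(\E_tI_t=I_t\) inside \(A\rtimes S\).

The local multiplier algebra \(\Locmult(A)\) is the inductive limit of the
multiplier algebras \(\Mult(K)\) of the essential ideals \(K\subseteq A\)
along the injective restriction maps.  By \cite[Section~4]{KMess}, there is
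a completely positive contraction \(EL\colon A\rtimes S\to\Locmult(A)\) that
is the identity on~\(A\) and maps \(x\in\E_t\) to the multiplier
of \(I_t\oplus I_t^\perp\) given by
\begin{equation}
\label{eq:EL}
  EL(x)(u+v)=xu,\qquad u\in I_t,\ v\in I_t^\perp.
\end{equation}
The \emph{essential crossed product} \(A\rtimes_\ess S\) is the quotient of
\(A\rtimes S\) by the largest ideal contained in \(\ker EL\).  So~\(A\), and
hence each~\(\E_t\), embeds isometrically into it.  The map~\(EL\) descends
to \(A\rtimes_\ess S\) and vanishes on no nonzero ideal there.  The
\emph{reduced crossed product} \(A\rtimes_\red S\) is defined in the same
way from the weak expectation \(A\rtimes S\to A''\) of~\cite{BEM}.  This
sends \(x\in\E_t\) to the strong limit of~\(xu_\lambda\), where
\((u_\lambda)\) is an approximate unit of~\(I_t\).

\subsection{Restrictions and dual groupoids}

An ideal \(I\subseteq A\) is \emph{invariant} if \(I\E_t=\E_tI\) for all
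\(t\in S\).  Then the bimodules \(\E_t/\E_tI\) form an action \(\E|_{A/I}\)
on~\(A/I\).

Let~\(\widehat A\) be the spectrum of~\(A\).  If \(\pi\in\widehat A\) and
\(\pi(s(\E_t))\ne0\), let \(t\pi\in\widehat A\) be the induced representation
on \(\E_t\otimes_\pi\Hils_\pi\).  This defines an action of~\(S\) by partial
homeomorphisms on~\(\widehat A\), which descends to~\(\check A\).  By the
Rieffel correspondence, invariant ideals correspond to invariant open
subsets of either space.  The \emph{dual groupoid} \(\widehat A\rtimes S\)
consists of the germs \([t,\pi]\), viewed as arrows from~\(\pi\)
to~\(t\pi\).  For fixed~\(t\), the map \(\pi\mapsto[t,\pi]\) is a
homeomorphism onto an open subset, and \([t,\pi]\) is a unit if and only if
\(\pi(I_t)\ne0\).  Inducing a representation of~\(A/I\) through~\(\E_t\) or
through \(\E_t/\E_tI\) gives the same result.  So the dual groupoid of
\(\E|_{A/I}\) is the restriction of \(\widehat A\rtimes S\) to the closed
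invariant subset \(\widehat{A/I}\).

\subsection{Exactness}

\begin{definition}[\cite{KM}]
The action~\(\E\) is \emph{essentially exact} if, for each invariant
ideal~\(I\), the quotient maps \(\E_t\to\E_t/\E_tI\) extend to a
\(^*\)-homomorphism
\[
  q_I\colon A\rtimes_\ess S\to(A/I)\rtimes_\ess S
\]
with kernel \(\cl{\sum_t\E_tI}\), the canonical image of
\(I\rtimes_\ess S\).  It is \emph{exact} if the same holds for reduced
crossed products.  It is \emph{closed} if the units form a closed subset of
\(\widehat A\rtimes S\).
\end{definition}

The map~\(q_I\) is surjective because its image contains all fibres, and
\(\ker q_I\cap A=I\).

\begin{lemma}
\label{lem:closed}
A closed, exact action is essentially exact.
\end{lemma}

\begin{proof}
If~\(\E\) is closed, then the spectrum of~\(I_t\) is relatively closed in
that of~\(s(\E_t)\).  So \(s(\E_t)\subseteq I_t\oplus I_t^\perp\), and
\(\E_t=I_t+X_t\).  Both expectations are the identity on~\(I_t\) and vanish
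on~\(X_t\).  Hence they are the same map into~\(A\), and
\(A\rtimes_\red S=A\rtimes_\ess S\).  This applies to \(\E|_{A/I}\) as well,
because the units remain closed in a restricted groupoid.
\end{proof}

\section{Ideals and pure infiniteness for essential crossed products}
\label{sec:main}

From now on, \(B\defeq A\rtimes_\ess S\).

\subsection{Aperiodicity and topological freeness}

\begin{definition}[\cite{KMess,KM}]
An element \(x\in B\) satisfies \emph{Kishimoto's condition} if, for each
nonzero hereditary subalgebra \(D\subseteq A\) and each \(\varepsilon>0\),
there is \(d\in D^+\) with \(\norm d=1\) and \(\norm{dxd}<\varepsilon\).  The
action~\(\E\) is \emph{aperiodic} if this holds for all \(x\in X_t\),
\(t\in S\).  It is \emph{residually aperiodic} if \(\E|_{A/I}\) is aperiodic
for all \(I\in\Ideals^\E(A)\).

An \'etale groupoid is \emph{topologically free} if, for every open set~\(U\)
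of arrows that contains no unit, the set of objects fixed by an arrow
in~\(U\) has empty interior.  It is \emph{residually topologically free} if
this holds for its restrictions to all closed invariant sets of objects.
\end{definition}

\begin{proposition}[compare {\cite[Corollary~4.8]{KMpseudo}}]
\label{prop:topfree}
If \(\widehat A\rtimes S\) is \textup{(}residually\textup{)} topologically
free, then~\(\E\) is \textup{(}residually\textup{)} aperiodic.
\end{proposition}

\begin{proof}
The residual statement follows from the other one, applied to all
\(\E|_{A/I}\).  Let \(x\in X_t\) with \(\norm x\le1\), let \(D\subseteq A\)
be a nonzero hereditary subalgebra, and let \(0<\delta<1\).

Let \(V\subseteq\widehat A\) be the spectrum of the ideal
\(s(\E_t)\cap I_t^\perp\).  The germs \([t,\pi]\) for \(\pi\in V\) form an
open set without units.  So \(\{\pi\in V:t\pi=\pi\}\) has empty interior,
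and there is \(\pi\in\widehat A\) outside this set with \(\pi(D)\ne0\).  The
representation~\(\rho\) of~\(A\) on \(X_t\otimes_\pi\Hils_\pi\) is zero if
\(\pi\notin V\) and is~\(t\pi\) otherwise.  In both cases, it is disjoint
from~\(\pi\).  Kaplansky's Density Theorem gives positive contractions
\(a_\lambda\in A\) with \(\pi(a_\lambda)\to1\) and \(\rho(a_\lambda)\to0\)
strongly.  Choose a positive contraction \(e\in D\) and a unit
vector~\(\xi\) with \(\norm{\pi(e^2)\xi}^2>1-\delta\).  Put
\[
  c\defeq ea_\lambda e\in D,\qquad h\defeq c^2-cx^*c^2xc\in D.
\]
Since \(\pi(c)\to\pi(e^2)\) and \(\rho(c)\to0\) strongly, we may
fix~\(\lambda\) such that
\[
  \langle\xi\mid\pi(h)\xi\rangle
  =\norm{\pi(c)\xi}^2-\norm{\rho(c)(x\otimes\pi(c)\xi)}^2>1-\delta.
\]
Thus \((h-(1-\delta))_+\ne0\).  Let \(d\in D^+\) be this element divided by
its norm.  Then \(d(1-h)d\le\delta\), and
\[
  1-h=(1-c^2)+(cxc)^*(cxc)\ge(1-c)^2+(cxc)^*(cxc).
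\]
So \(\norm{(1-c)d}\le\sqrt\delta\) and \(\norm{cxcd}\le\sqrt\delta\).  This
gives \(\norm{dxd}\le\norm{dcxcd}+2\norm{(1-c)d}\le3\sqrt\delta\).
\end{proof}

\subsection{The filling property}

\begin{lemma}
\label{lem:compress}
Let~\(\E\) be aperiodic and let \(b\in B^+\) be nonzero.  Then there are
\(y\in B\) and \(a\in A^+\) with \(\norm{y^*by-a}<1<\norm a\).
\end{lemma}

\begin{proof}
We first recall why Kishimoto's condition passes to sums (compare
\cite[Lemma~4.2]{KMaper}).  Let \(x_1,x_2\) satisfy it.  Given \(D\)
and~\(\varepsilon\), choose~\(d_1\) for~\(x_1\).  Then choose~\(d\)
for~\(x_2\) in the hereditary subalgebra generated by \((d_1-1/2)_+\).  With
\(r\defeq\max(d_1,1/2)^{-1}\), we have \(d=d_1rd\) and \(\norm r\le2\).  So
\(\norm{dx_1d}<4\varepsilon\) and \(\norm{d(x_1+x_2)d}<5\varepsilon\).  Hence
all elements of \(\sum_tX_t\) satisfy Kishimoto's condition.

By polarisation, the elements \(y^*by\) span a dense subspace of~\(\gen b\).
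Since~\(EL\) does not vanish on this ideal, we may replace~\(b\) by one of
them and assume \(\norm{EL(b)}=2\).  Approximating~\(b^{1/2}\), we find a
positive element \(c=\sum_{i=1}^nx_i\) with \(x_i\in\E_{t_i}\) and
\(\norm{b-c}<1/2\).  The ideal
\(K\defeq\bigcap_i(I_{t_i}\oplus I_{t_i}^\perp)\) is essential, and \(EL(c)\)
is a positive multiplier of~\(K\) with norm greater than~\(3/2\).  So there
is a positive contraction \(k\in K\) such that \(a_0\defeq kEL(c)k\in A^+\)
has norm greater than~\(3/2\).  By~\eqref{eq:EL},
\(x_ik-EL(x_i)k\in X_{t_i}\).  Therefore
\[
  x\defeq kck-a_0\in\sum\nolimits_iX_{t_i}.
\]
Choose a positive element~\(d\) of norm one with \(\norm{dxd}<1/2\) in the
hereditary subalgebra of~\(A\) generated by \((a_0-3/2)_+\).  Then
\(a\defeq da_0d\ge\frac32d^2\), so \(\norm a>1\).  With \(y\defeq kd\), we get
\(\norm{y^*by-a}\le\norm{b-c}+\norm{dxd}<1\).
\end{proof}

\begin{theorem}
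\label{thm:fill}
Let~\(\E\) be essentially exact and residually aperiodic.  Then~\(A^+\)
fills~\(B\), and \(J\mapsto J\cap A\) is an isomorphism from the ideal
lattice of~\(B\) onto \(\Ideals^\E(A)\), with inverse \(I\mapsto\ker q_I\).
\end{theorem}

\begin{proof}
Let~\(J\) be any ideal of~\(B\) and put \(I\defeq J\cap A\).  Since
\(\E_tI\E_t^*\subseteq J\cap A=I\), we have
\(\E_tI=\E_tI\E_t^*\E_t\subseteq I\E_t\).  The same inclusion for~\(t^*\)
gives the reverse one by taking adjoints.  So~\(I\) is invariant.  Write
\(q\defeq q_I\) and note that \(\ker q=\cl{\sum_t\E_tI}\subseteq J\).

Let \(b\in B^+\setminus J\).  Then \(q(b)\ne0\).  Apply
Lemma~\ref{lem:compress} to \(\E|_{A/I}\) and lift the resulting elements to
\(y\in B\) and \(a\in A^+\).  Thus
\[
  \norm{q(y^*by-a)}<1<\norm{q(a)}.
\]
An approximate unit \((e_\lambda)\) of~\(I\) is also one of~\(\ker q\), so
\(\norm{w(1-e_\lambda)}\to\norm{q(w)}\) for all \(w\in B\).  Hence
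\(\norm{gy^*byg-gag}<1\) for some \(g=1-e_\lambda\).  By~\ref{C1},
\(a'\defeq(gag-1)_+\) belongs to~\(A_b\).  And \(q(a')=(q(a)-1)_+\ne0\).
So~\(a'\) is not in \(I=J\cap A\), and \(A_b\not\subseteq J\).

By Lemma~\ref{lem:fill},~\(A^+\) fills~\(B\) and \(J\mapsto J\cap A\) is an
order embedding.  It is onto \(\Ideals^\E(A)\) because \(\ker q_I\cap A=I\)
for each invariant ideal~\(I\).
\end{proof}

\subsection{The quasi-orbit space}

Let~\(S\) act by partial homeomorphisms on a space~\(Y\).  Write
\(y\sim y'\) if \(\cl{Sy}=\cl{Sy'}\).  The \emph{quasi-orbit space} is
\(Y/{\sim}\) with the quotient topology.  Let~\(\mathcal C\) be the lattice
of closed invariant subsets of~\(Y\).  Call a nonempty \(Z\in\mathcal C\)
\emph{irreducible} if it is not the union of two smaller members
of~\(\mathcal C\).

\begin{lemma}
\label{lem:Baire}
Let~\(Y\) be the primitive ideal space of a \(\Cst\)-algebra.  Suppose that
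there are countably many invariant open sets~\(U_n\) such that each
invariant open set is a union of some of them.  Then \(y\mapsto\cl{Sy}\)
identifies \(Y/{\sim}\) with the set of irreducible members
of~\(\mathcal C\), and its closed subsets with the sets
\(\{Z:Z\subseteq W\}\) for \(W\in\mathcal C\).
\end{lemma}

\begin{proof}
Closures of invariant sets are invariant because~\(S\) acts by
homeomorphisms between open sets.  So orbit closures belong
to~\(\mathcal C\), and they are clearly irreducible.  Conversely, let~\(Z\)
be irreducible.  If~\(U_n\) meets~\(Z\), then
\(Z=\cl{Z\cap U_n}\cup(Z\setminus U_n)\) shows that \(Z\cap U_n\) is dense
in~\(Z\).  Being the primitive ideal space of a quotient,~\(Z\) is a Baire
space \cite[Theorem~4.3.5]{Ped}.  So some \(y\in Z\) lies in every~\(U_n\)
that meets~\(Z\).  The complement of~\(\cl{Sy}\) is a union of sets~\(U_n\)
that miss~\(y\) and hence miss~\(Z\).  Thus \(Z=\cl{Sy}\).  The claim about
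the topology holds because a closed subset of~\(Y\) is a union of
\(\sim\)-classes if and only if it is invariant.
\end{proof}

\begin{corollary}
\label{cor:prim}
In the situation of Theorem~\textup{\ref{thm:fill}}, if~\(\check A\) is
second countable, then \(\check B\cong\check A/{\sim}\).
\end{corollary}

\begin{proof}
Lemma~\ref{lem:Baire} applies to~\(\check A\), with \(U_n=S\cdot V_n\) for a
countable basis~\((V_n)\).  By Theorem~\ref{thm:fill}, the lattice of
invariant open subsets of~\(\check A\) is isomorphic to the lattice of all
open subsets of~\(\check B\).  So the lemma also applies to~\(\check B\)
with the trivial action, whose quasi-orbit space is the
\(T_0\)-space~\(\check B\) itself.  It describes both spaces in the same way
in terms of isomorphic lattices.
\end{proof}

\subsection{Pure infiniteness and proof of the main theorem}

\begin{definition}[\cite{KM}]
\label{def:infinite}
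A nonzero \(a\in A^+\) is \emph{\(\E\)-infinite} if there is a nonzero
\(a'\in A^+\) with the following property.  For each \(\varepsilon>0\), there
are \(t_i\in S\) and \(a_i\in\cl{a\E_{t_i}}\) for \(1\le i\le n+m\) with
\[
  \Bigl\lVert a-\sum_{i\le n}a_i^*a_i\Bigr\rVert\le\varepsilon,\qquad
  \Bigl\lVert a'-\sum_{i>n}a_i^*a_i\Bigr\rVert\le\varepsilon,\qquad
  \sum_{i\ne j}\norm{a_i^*a_j}\le\varepsilon.
\]
It is \emph{residually \(\E\)-infinite} if \(a+I\) is \(\E|_{A/I}\)-infinite
for all \(I\in\Ideals^\E(A)\) with \(a\notin I\).
\end{definition}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The claims in parentheses are Lemma~\ref{lem:closed} and
Proposition~\ref{prop:topfree}.  Statement~\ref{main1} follows from
Theorem~\ref{thm:fill} and Proposition~\ref{prop:spi}, and
statement~\ref{main2} from Theorem~\ref{thm:fill} and
Corollary~\ref{cor:prim}.

For~\ref{main3}, note first that an \(\E\)-infinite element~\(a\) is
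infinite in~\(B\).  Indeed, in the notation of
Definition~\ref{def:infinite}, the row
\(r\defeq\bigl(\sum_{i\le n}a_i,\ \sum_{i>n}a_i\bigr)\) has entries
in~\(\cl{aB}\).  So \(r^*r\precsim a\).  Since
\(\norm{r^*r-a\oplus a'}\le2\varepsilon\) and~\(\varepsilon\) is arbitrary,
\(a\oplus a'\precsim a\).  By Theorem~\ref{thm:fill}, every quotient
of~\(B\) has the form \((A/I)\rtimes_\ess S\) with \(I\in\Ideals^\E(A)\).
Hence each nonzero image of an element of~\(\F\) in a quotient of~\(B\) is
infinite.  By~\ref{C3}, the nonzero elements of~\(\F\) are properly infinite
in~\(B\).  By~\ref{main2}, the ideals of~\(B\) are finite in number or are
separated by the projections in~\(\F\).  So Proposition~\ref{prop:pi}
applies.
\end{proof}

\end{document}
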